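\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sums of squares on cylinders over real algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all cylinders $X\times\RR$ on which every nonnegative polynomial is a sum of squares.
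First we prove the conjecture of Scheiderer and Wenzel that this property holds when $X$ is a
nonsingular curve with compact real locus. One nonreal point at infinity is in fact enough, and
the result extends to semialgebraic subsets of the curve. The proof splits linear functionals
along the parallel lines which form the cylinder, and uses a univariate Hankel matrix on each line.
Next we show that there are no further cases: any singular point of $X$, even a real node or a
nonreal one, destroys the property. Finally, we show that Marshall's strip theorem fails for
$2\times2$ matrix polynomials, but holds for positive semidefinite matrix polynomials which are
strictly positive on all but finitely many lines.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $X\subseteq\RR^n$ be a real algebraic set and $\RR[X]$ its ring of polynomial functions.
We say that \textbf{psd = sos} holds on $X$ if every $f\in\RR[X]$ which is nonnegative on $X$ is a
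sum of squares in $\RR[X]$. The \textbf{cylinder} over $X$ is the set $X\times\RR$, whose ring of
polynomial functions is $\RR[X][y]$. It is the union of the parallel lines $\{P\}\times\RR$, $P\in X$.

By Hilbert, psd = sos holds on $\RR$ and fails on $\RR^2$. Scheiderer showed that it always fails in
dimension at least three \cite{Sch00}, and the curves on which it holds were classified by
Scheiderer \cite{Sch03} and Plaumann \cite{Pla10}. For recent work on nonnegative polynomials of
fixed degree on curves see \cite{BBS24,KZ25}. In dimension two, psd = sos holds on compact
nonsingular surfaces \cite{Sch06}, while much less is known without compactness.

Cylinders are the basic noncompact case. Over a compact base the moment problem is solvable
\cite{KM02,Schm03}, and strictly positive polynomials have certificates under a condition on the
leading coefficient \cite{Pow04}. These results do not represent polynomials with zeros.
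In 2010 Marshall \cite{Mar10} proved the \textbf{strip theorem}: every polynomial nonnegative on
$[0,1]\times\RR$ equals $\sigma_0+x(1-x)\sigma_1$ with sums of squares $\sigma_0,\sigma_1$.
Nguyen and Powers \cite{NP12} replaced $[0,1]$ by compact semialgebraic subsets of $\RR$.
Scheiderer and Wenzel \cite{SW17} then conjectured that psd = sos holds on the cylinder over every
nonsingular affine curve with compact real locus. They proved this for the circle, and on other
curves for polynomials with finitely many zeros. As far as we know, the general case has remained open.

Our first result proves this conjecture in a stronger form. For an infinite closed semialgebraic
subset $K$ of a nonsingular curve, the analogue of the strip theorem holds on $K\times\RR$ precisely
when some point at infinity of the curve is not a limit of points of $K$ (Theorem \ref{main}).

The method resembles that of Zalar's work \cite{Zal22} on the truncated moment problem on finitely many
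parallel lines. There a moment sequence is split into summands living on the separate lines, and
each summand is decided by a univariate Hankel matrix. We use a similar splitting on the infinitely many
lines of a cylinder. If $f$ had no representation, a linear functional would separate it from a cone
of weighted squares. After splitting we may assume that the functional lives on one line. If $f$ is
strictly positive there, the Hankel matrix of the functional gives a contradiction. The work lies in
choosing the cone so that this argument also succeeds on the remaining lines.

Our second result is the list of all real algebraic sets $X$ with psd = sos on $X\times\RR$
(Theorem \ref{class}). They are the disjoint unions of points and of nonsingular curves having a
nonreal point at infinity. This differs from the answer for curves themselves, where real nodes and
nonreal singular points can occur \cite{Sch03}.

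Finally, we consider symmetric matrix polynomials (Theorem \ref{matrix}). Our proof applies to those
which are strictly positive on all but finitely many lines. Without this assumption the strip theorem
fails, even for a $2\times2$ matrix which is positive definite at every point of the plane.

\subsection{Reader's guide}
Section \ref{S2} collects notation and the known results we rely on. Section \ref{S3} treats
nonsingular curves (see Theorem \ref{main}) and derives the conjecture of Scheiderer and Wenzel
(see Corollary \ref{conj}). Section \ref{S4} contains the classification (see Theorem \ref{class}),
and Section \ref{S5} the results on matrices (see Theorem \ref{matrix} and Example \ref{ex-strip}).

\section{Preliminaries}\label{S2}

For an additive subgroup $D$ of a ring, $D[y]_e$ denotes the polynomials of degree at most $e$ with
coefficients in $D$, and $S_m(D)$ the symmetric $m\times m$ matrices with entries in $D$. Degrees are
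taken with respect to $y$, and vectors are columns. We write $G\succeq0$ if $G$ is positive
semidefinite (psd).

\subsection{Curves}
A \textbf{nonsingular curve} is an irreducible affine curve $C$ over $\RR$ with $C(\RR)\ne\emptyset$
which is nonsingular at all points, real or not. Points are closed points, so a pair of conjugate
complex points counts as one nonreal point. The ring $\RR[C]$ is a Dedekind domain with fraction field
$\RR(C)$. Let $\overline C$ be the nonsingular projective model of $C$. The points of
$\overline C\setminus C$ are the \textbf{points at infinity}. The set $\overline C(\RR)$ is a disjoint
union of circles, its semialgebraic subsets are finite unions of points and arcs, and its infinite
subsets are Zariski dense.

We write $\cO_P$, $\fm_P$, $v_P$ for the local ring, maximal ideal and valuation at $P$. For
$g\in\RR(C)[y]$ let $v_P(g)$ be the least valuation of a coefficient. By Gauss's lemma,
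$v_P(gh)=v_P(g)+v_P(h)$. A nonzero fractional ideal $I$ of $\RR[C]$ is determined by the integers
$v_P(I)$, $P\in C$, which are arbitrary except that almost all are zero.

Let $K\subseteq C(\RR)$ be closed and semialgebraic, with closure $\overline K$ in $\overline C(\RR)$. Put
$$\Pos(K):=\{p\in\RR[C]\colon p\geq0\text{ on }K\}.$$
Following \cite{Sch03}, we call $K$ \textbf{virtually compact} if some point at infinity is not in
$\overline K$. Compact sets are virtually compact, and $C(\RR)$ is virtually compact if and only if
$C$ has a nonreal point at infinity. If $K$ is infinite and $0\neq p_i\in\Pos(K)$, then leading
coefficients cannot cancel, so
\begin{equation}\label{nocancel}
\deg\sum_i p_ih_i^2=2\max_i\deg h_i\qquad\text{for } h_i\in\RR[C][y].
\end{equation}

\begin{theorem}[\cite{Sch03}]\label{curves}
If a nonsingular curve $C$ has a nonreal point at infinity, then every element of $\Pos(C(\RR))$ is a
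sum of squares in $\RR[C]$.
\end{theorem}

We need the following form of the Positivstellensatz.

\begin{lemma}\label{stengle}
Let $a_1,\ldots,a_r\in\RR[C]$ and let $D=\{a_1\geq0,\ldots,a_r\geq0\}\subseteq C(\RR)$ be infinite.
Let $k\supseteq\RR(C)$ be a field in which all $a_i$ are squares. Then every $q\in\RR[C][y]$ which is
nonnegative on $D\times\RR$ is a sum of squares in $k(y)$.
\end{lemma}

\begin{proof}
Assume $q\ne0$. By the Positivstellensatz \cite[Section 4.4]{BCR98}, $\sigma q=q^{2l}+\sigma'$ with
$\sigma,\sigma'$ in the preordering of $\RR[C][y]$ generated by the $a_i$. Since $D\times\RR$ is Zariski
dense, the right side is nonzero. Hence $\sigma\neq0$ and $q=\sigma(q^{2l}+\sigma')/\sigma^2$.
\end{proof}

\subsection{Univariate matrix polynomials}

\begin{theorem}[\cite{Cas64,Jak70,FRS06}]\label{univ}
Let $k=\RR$ or $k=\RR((s))$, and let $F\in S_m(k[y]_{2e})$. If all principal minors of $F$ are sums of
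squares in $k(y)$, then $F=\sum_ih_ih_i^T$ with finitely many $h_i\in k[y]_e^m$.
\end{theorem}

The case $m=1$, which is all that Theorems \ref{main} and \ref{class} need over $\RR((s))$, is
Cassels' theorem. For $k=\RR$ the hypothesis says that $F(y)\succeq0$ for all $y\in\RR$, and the result
is due to Jakubovi\v c. The general case is due to Fernando, Ruiz and Scheiderer. The degree bound is
read off the diagonal entries, which are sums of squares. Likewise, since the terms of lowest order in
$s$ cannot cancel there, the $h_i$ have entries in $\RR[[s]][y]$ whenever $F$ does.

\subsection{Hankel matrices}
Fix $m$ and $e$, and put $U:=(1+y^2+\cdots+y^{2e})I_m$. We call $R\in S_m(\RR[y]_{2e})$
\textbf{strictly positive} if all values $R(y)$, $y\in\RR$, and the coefficient of $y^{2e}$ are positive
definite. By compactness of $\RR\cup\{\infty\}$, we then have $R-\delta U\succeq0$ on $\RR$ for some $\delta>0$.

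Every linear functional on $S_m(\RR[y]_{2e})$ has the form
$$L_\beta\Big(\sum_jR_jy^j\Big)=\sum_j\tr(\beta_jR_j),\qquad \beta_0,\ldots,\beta_{2e}\in S_m(\RR).$$
It is nonnegative on all $hh^T$, $h\in\RR[y]_e^m$, if and only if the block Hankel matrix
$A_\beta:=(\beta_{i+j})_{i,j=0}^e$ is psd. Note that $L_\beta(U)=\tr A_\beta$. The next lemma is a dual
form of the solution of the truncated Hamburger moment problem, cf.\ \cite{CF91}.

\begin{lemma}\label{hankel}
If $0\neq A_\beta\succeq0$ and $R$ is strictly positive, then $L_\beta(R)>0$.
\end{lemma}

\begin{proof}
Theorem \ref{univ} applied to $R-\delta U$ gives $L_\beta(R)\geq\delta\tr A_\beta>0$.
\end{proof}

\section{The cylinder over a nonsingular curve}\label{S3}

\begin{theorem}\label{main}
Let $C$ be a nonsingular curve and $K\subseteq C(\RR)$ an infinite closed semialgebraic set.
The following are equivalent:
\begin{enumerate}
\item\label{m1} $K$ is virtually compact.
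\item\label{m2} Every $f\in\RR[C][y]$ which is nonnegative on $K\times\RR$ is a finite sum
$$f=\sum_ip_ih_i^2\qquad\text{with }p_i\in\Pos(K),\ h_i\in\RR[C][y].$$
\end{enumerate}
\end{theorem}

The last assertion of the following corollary is the conjecture of Scheiderer and Wenzel.

\begin{corollary}\label{conj}
Let $C$ be a nonsingular curve. Then psd = sos holds on $C(\RR)\times\RR$ if and only if $C$ has a
nonreal point at infinity. In particular, it holds if $C(\RR)$ is compact.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item By Theorem \ref{main}, generators of the preordering $\Pos(K)$ of a virtually compact $K$ also
generate the preordering of all polynomials nonnegative on $K\times\RR$. For $C(\RR)=\RR$ this gives the
strip theorems of \cite{Mar10,NP12}.
\item Over the function field we write $f=g^2f_1$ with $f_1$ squarefree. Then $f_1$ is strictly positive
on all but finitely many lines. When $\RR[C]$ is not factorial, $g$ and $f_1$ cannot always be chosen
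with regular coefficients. We therefore allow coefficients in a fractional ideal throughout. This is
what removes the restriction to finitely many zeros in \cite{SW17}.
\item We borrow two tools. Lemma \ref{split}, which performs the splitting along infinitely many
lines, is the pure state argument of Burgdorf, Scheiderer and Schweighofer \cite{BSS12}. Subtracting a
small positive term and decomposing the rest near one line, as in Lemma \ref{local}, goes back to
Marshall \cite{Mar10}. The new step is the module $V$ in Proposition \ref{glue}, on which $f_1$ is
positive for the functionals of every line, including the lines where it has zeros.
\end{enumerate}
\end{remark}

Until the end of the proof of Proposition \ref{glue}, $K$ is nonempty and \emph{compact}, and
$B:=\RR[C]$. Fix generators $x_1,\ldots,x_n$ of $B$. For $P\in C(\RR)$ the function
$\psi_P:=\sum_i(x_i-x_i(P))^2$ has a double zero at $P$ and is positive on the rest of $C(\RR)$.

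Let $V$ be a $B$--module and $\cN\subseteq V$ a subset closed under addition and under multiplication by
$\Pos(K)$. A \textbf{line functional} at $P\in K$ is a nonzero $\RR$--linear map $L\colon V\to\RR$ such that
$$L\geq0\ \text{ on }\cN\qquad\text{and}\qquad L(bv)=b(P)L(v)\ \text{ for all }b\in B,\ v\in V.$$

\begin{lemma}\label{split}
Assume that $V$ is generated by finitely many elements of $\cN$. If $F\in V$ satisfies $L(F)>0$ for
every line functional $L$, then $F\in\cN$.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_r\in\cN$ generate $V$ and put $u:=\sum u_i$. If $v=\sum b_iu_i$ and
$\lambda\geq\max_i\max_K|b_i|$, then $\lambda u\pm v\in\cN$. So $u$ is an algebraic interior point of the
convex cone $\cN$, and every linear $L$ which is nonnegative on $\cN$ satisfies $|L(v)|\leq\lambda L(u)$.

Suppose $F\notin\cN$. By the Hahn--Banach theorem, the set
$$\mathcal S:=\{L\colon V\to\RR\text{ linear}\colon L\geq0\text{ on }\cN,\ L(u)=1\}$$
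contains some $L$ with $L(F)\leq0$. It is convex and compact for pointwise convergence. By the
Krein--Milman theorem we may take $L$ to be an extreme point of $\mathcal S$.

Let $b\in B$ with $0\leq b\leq1$ on $K$. Then $L$ is the sum of $v\mapsto L(bv)$ and $v\mapsto L((1-b)v)$.
Both are nonnegative on $\cN$, and each is zero if it vanishes at $u$. By extremality,
$L(bv)=L(bu)L(v)$ for all $v$. Such $b$ span $B$, so this identity holds for all $b\in B$. Hence
$b\mapsto L(bu)$ is an algebra homomorphism, that is, the evaluation at some $P\in C(\RR)$. It is
nonnegative on $\psi_P-\min_K\psi_P\in\Pos(K)$, which forces $P\in K$. So $L$ is a line functional with
$L(F)\leq0$, a contradiction.
\end{proof}

Let $I$ be a nonzero fractional ideal of $B$ and $F\in S_m(I^2[y]_{2e})$. For $P\in K$ choose
$\kappa_P\in I^{-1}$ with $v_P(\kappa_P)=-v_P(I)$. Then $\kappa_P^2F$ has entries in $B[y]$, and its
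restriction to the line over $P$,
$$F_P(y):=(\kappa_P^2F)(P,y),$$
depends on $\kappa_P$ only up to a positive factor. We call $F$ \textbf{admissible} if $F_P\succeq0$ on
$\RR$ for every $P\in K$, and $F_P$ is strictly positive for all $P\in K$ outside a finite set $Z\subseteq K$.

\begin{lemma}\label{local}
Let $F$ be admissible and $P\in Z$. There are a local parameter $t\in B$ at $P$, an integer $N\geq1$, and
finitely many $p_j\in\Pos(K)$ and $\widehat h_j\in\RR[[t]][y]_e^m$ such that, over the completion
$\RR[[t]]$ of $\cO_P$,
\begin{equation}\label{localeq}
\kappa_P^2F=t^{2N}U+\sum_jp_j\widehat h_j\widehat h_j^T .
\end{equation}
\end{lemma}

\begin{proof}
If a local parameter $t_0\in B$ at $P$ is nonnegative on $K$ near $P$, then for large $\lambda$ the
function $t_0+\lambda\psi_P$ is a local parameter lying in $\Pos(K)$. We distinguish two cases.

\medskip\noindent\textbf{Case 1:} $P$ is isolated in $K$.
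Then both $t:=t_0+\lambda\psi_P$ and $t':=-t_0+\lambda\psi_P$ lie in $\Pos(K)$, and $-t'/t$ is the square of
a unit of $\RR[[t]]$. By Theorem \ref{univ}, $F_P=\sum h_ih_i^T$ with $h_i\in\RR[y]_e^m$. Hence
$$\kappa_P^2F-t^2U-\sum h_ih_i^T=tR\qquad\text{with }R\in S_m(\RR[[t]][y]_{2e}).$$
By the identity
\begin{equation}\label{polar}
2(hh'^T+h'h^T)=(h+h')(h+h')^T-(h-h')(h-h')^T,
\end{equation}
$R$ is a difference of two sums of matrices $hh^T$ with $h\in\RR[[t]][y]_e^m$. This gives \eqref{localeq}
with $N=1$ and weights $1,t,t'$.

\medskip\noindent\textbf{Case 2:} $P$ is not isolated in $K$.
If $P$ is an interior point of $K$, let $t\in B$ be any local parameter and $k:=\RR((s))$ with $s:=t$.
Otherwise $P$ is an endpoint of an arc of $K$. We then choose a local parameter $t\in\Pos(K)$ and put
$k:=\RR((s))$ with $s^2=t$.

The function
$$x\longmapsto\max\{\delta\in[0,1]\colon(\kappa_P^2F)(x,y)-\delta U(y)\succeq0\text{ for all }y\in\RR\}$$
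is semialgebraic on $K$ near $P$, and positive for $x\neq P$. So it is at least $t^{2N}$ near $P$ for some
$N\geq1$ \cite[Section 2.6]{BCR98}. Thus $F':=\kappa_P^2F-t^{2N}U$ is psd on $D\times\RR$, where for small
$\rho>0$ we put $D:=\{\rho-\psi_P\geq0\}$ at an interior point and $D:=\{\rho-\psi_P\geq0,\ t\geq0\}$ at an
endpoint. The functions defining $D$ are squares in $k$. By Lemma \ref{stengle}, the principal minors
of $F'$ are sums of squares in $k(y)$. Theorem \ref{univ} gives $F'=\sum h_ih_i^T$ with
$h_i\in\RR[[s]][y]_e^m$.

At an interior point this is \eqref{localeq}. At an endpoint, write $h_i=h_i'+sh_i''$ with $h_i',h_i''$ over
$\RR[[t]]$. Taking the part which is even in $s$ gives $F'=\sum(h_i'h_i'^T+t\,h_i''h_i''^T)$.
\end{proof}

\begin{proposition}\label{glue}
Every admissible $F\in S_m(I^2[y]_{2e})$ is a finite sum $\sum_ip_ih_ih_i^T$ with $p_i\in\Pos(K)$ and
$h_i\in I[y]_e^m$.
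\end{proposition}

\begin{proof}
For $P\in Z$ let $t_P,N_P,p_{P,j},\widehat h_{P,j}$ be given by Lemma \ref{local}. Put
$$J:=I\prod_{P\in Z}\fm_P^{N_P},\qquad V_0:=S_m(J^2[y]_{2e}).$$
A subscript $P$ on a module denotes its localization at $P$. By the Chinese remainder theorem there are
$h_{P,j}\in I[y]_e^m$ and $\varepsilon_P\in J$ such that
\begin{align}
\kappa_Ph_{P,j}&\equiv\widehat h_{P,j}\pmod{t_P^{2N_P+1}},\qquad
\kappa_P\varepsilon_P\equiv t_P^{N_P}\pmod{t_P^{N_P+1}},\label{crt1}\\
h_{P,j}&\in J_Q[y]_e^m\qquad\text{for all }Q\in Z\setminus\{P\}.\label{crt2}
\end{align}
Note that $\varepsilon_P$ generates $J_P$. Put $H_{P,j}:=p_{P,j}h_{P,j}h_{P,j}^T$. By \eqref{localeq} and \eqref{crt1},
\begin{equation}\label{congr}
F-\varepsilon_P^2U-\sum_jH_{P,j}\in\fm_P(V_0)_P\qquad\text{for }P\in Z.
\end{equation}
Define
$$V:=V_0+\sum_{P\in Z}\sum_jB\,H_{P,j}\subseteq S_m(I^2[y]_{2e}).$$
Let $\cN\subseteq V$ consist of all finite sums of matrices $p\,hh^T$ and $p\,H_{P,j}$, where $p\in\Pos(K)$ and
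$h\in J[y]_e^m$. By \eqref{polar}, the matrices $hh^T$ generate $V_0$. As $B$ is noetherian, $V$ is generated by
finitely many elements of $\cN$. It suffices to prove $F\in\cN$. By Lemma \ref{split}, this follows from two claims.

\medskip\noindent\textbf{Claim 1.} $F\in V$.

\medskip\noindent\textit{Proof of Claim 1.}
It is enough to show $F\in V_P$ for every point $P$ of $C$, real or not. For $P\in Z$ this follows from
\eqref{congr}. For $P\notin Z$ we have $J_P=I_P$, and so $F\in(V_0)_P$.\hfill$\blacksquare$

\medskip\noindent\textbf{Claim 2.} $L(F)>0$ for every line functional $L$.

\medskip\noindent\textit{Proof of Claim 2.}
Let $L$ be a line functional at $P\in K$. It extends to $V_P$ by $L(v/b):=L(v)/b(P)$, and the extension
vanishes on $\fm_PV_P$. Let $\varepsilon\in J$ generate $J_P$, with $\varepsilon=\varepsilon_P$ if $P\in Z$.
Define $\beta$ by $L_\beta(R):=L(\varepsilon^2R)$ for $R\in S_m(\RR[y]_{2e})$. Since $L\geq0$ on $\cN$, the Hankel
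matrix $A_\beta$ is psd. Moreover, $(V_0)_P=\varepsilon^2S_m(\cO_P[y]_{2e})$, and on this module
\begin{equation}\label{online}
L(\varepsilon^2R)=L_\beta\big(R(P,\cdot)\big).
\end{equation}

Suppose $P\notin Z$. Then $V_P=(V_0)_P$, so $L\neq0$ implies $A_\beta\neq0$. By \eqref{online}, $L(F)$ is a
positive multiple of $L_\beta(F_P)$, which is positive by Lemma \ref{hankel}.

Suppose $P\in Z$. By \eqref{congr},
$$L(F)=\tr A_\beta+\sum_jL(H_{P,j}),$$
and all terms on the right are nonnegative. Assume they all vanish. Then $A_\beta=0$, so $L$ vanishes on
$(V_0)_P$. By \eqref{crt2}, this module contains every $H_{Q,j}$ with $Q\neq P$. Thus $L$ vanishes on a set of
generators of $V$, contradicting $L\neq0$.\hfill$\blacksquare$
\end{proof}

We now drop the assumption that $K$ is compact.

\begin{proof}[Proof of Theorem \ref{main}]
We start with $\eqref{m1}\Rightarrow\eqref{m2}$. The curve $C':=C\cup\overline K$ misses a point of
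$\overline C$, so it is affine. We have $\RR[C']\subseteq\RR[C]$, and $\overline K$ is a compact semialgebraic
subset of $C'(\RR)$.

Let $f\neq0$ be nonnegative on $K\times\RR$. Write $f=g^2f_1$ in $\RR(C)[y]$ with $f_1$ squarefree. Choose a
fractional ideal $I$ of $\RR[C']$ with
$$v_P(I)=-v_P(g)\ \text{ for }P\in C,\qquad 2v_P(I)\leq v_P(f_1)\ \text{ for }P\in C'\setminus C.$$
By Gauss's lemma,
\begin{equation}\label{gauss}
f_1\in I^2[y]\qquad\text{and}\qquad g\cdot I[y]\subseteq\RR[C][y].
\end{equation}

We check that $f_1$ is admissible on $\overline K$. For $P\in K$ we have $f=(g/\kappa_P)^2\kappa_P^2f_1$ and
$v_P(g/\kappa_P)=0$. So $f(P,y)$ is the product of $(f_1)_P$ and the square of a nonzero polynomial, whence
$(f_1)_P\geq0$. By continuity the same holds for $P\in\overline K\setminus K$. The leading coefficient and the
discriminant of $f_1$ are nonzero. Hence, for all but finitely many $P\in\overline K$, the polynomial $(f_1)_P$
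is squarefree of degree $\deg f_1$. Being nonnegative, it has no real roots. As $K$ is infinite, $\deg f_1=2e$
is even, and these $(f_1)_P$ are strictly positive.

Proposition \ref{glue} for $C'$ and $\overline K$ gives $f_1=\sum p_ih_i^2$ with $h_i\in I[y]$ and
$p_i\in\RR[C']$ nonnegative on $\overline K$. By \eqref{gauss}, $f=\sum p_i(gh_i)^2$ is the desired representation.

\medskip
For $\eqref{m2}\Rightarrow\eqref{m1}$ we use a rescaling argument in the spirit of \cite{Rez05,Sch05}.
Suppose that \eqref{m2} holds and that all points at infinity lie in $\overline K$. Let $t\in\RR[C]$ be a local
parameter at an interior point $P$ of $K$. The Motzkin polynomial
$$M(\tau,\eta):=\tau^4\eta^2+\tau^2\eta^4-3\tau^2\eta^2+1$$
is nonnegative on $\RR^2$ and is not a sum of squares. By \eqref{m2} and \eqref{nocancel}, for each integer
$N\geq1$ we have $M(Nt,Ny)=\sum p_ih_i^2$ with $\deg h_i\leq2$. Expanding the $h_i$ in powers of $\eta=Ny$ gives
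$G_N\in S_3(\RR[C])$, psd on $K$, with
$$\sum_{a,b=0}^2(G_N)_{ab}\,\eta^{a+b}=M(Nt,\eta).$$
The Hilbert matrix $(\int_0^1\eta^{a+b}d\eta)_{a,b}$ is positive definite. So there is an absolute constant $c$ with
\begin{equation}\label{bound}
\|G_N\|\leq c\int_0^1M(Nt,\eta)\,d\eta\qquad\text{on }K.
\end{equation}
In particular $G_N/(1+t^4)$ is bounded on $K$, and so it has no pole at any point at infinity. Therefore the
entries of all $G_N$ lie in one finite-dimensional space $E\subseteq\RR[C]$.

Regard the elements of $E$ as analytic functions of $t$ near $P$. Choose a basis
$e_j(t)=t^{n_j}+(\text{higher terms})$ with $n_1<\cdots<n_r$, and write
$$G_N(\tau/N)=\sum_{j=1}^r\Gamma_{N,j}\,N^{n_j}e_j(\tau/N),\qquad\Gamma_{N,j}\in S_3(\RR).$$
For fixed $\tau\in\RR$ and $N\to\infty$, we have $N^{n_j}e_j(\tau/N)\to\tau^{n_j}$, and the left side stays
bounded by \eqref{bound}. Using $r$ values $\tau_i$ for which $(\tau_i^{n_j})_{i,j}$ is invertible, we see that the
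$\Gamma_{N,j}$ are bounded. Along a subsequence we obtain a limit $G(\tau)=\sum_j\Gamma_j\tau^{n_j}$. It is psd on
$\RR$ and satisfies $\sum G_{ab}(\tau)\eta^{a+b}=M(\tau,\eta)$. Theorem \ref{univ} applied to $G$ shows that $M$
is a sum of squares, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
Apply Theorem \ref{main} to $K=C(\RR)$. If $C$ has a nonreal point at infinity, the weights $p_i$ are sums of
squares by Theorem \ref{curves}. If it has none, then \eqref{m2} fails, and so does psd = sos. Finally, if
$C(\RR)$ is compact, all points at infinity are nonreal.
\end{proof}

The following example shows the role of the fractional ideal.

\begin{example}
On the circle $x_1^2+x_2^2=1$ let $f=(1+x_1)y^2-2x_2y+(1-x_1)$. Then $f=g^2f_1$ with $g=(1+x_1)y-x_2$ and
$f_1=(1+x_1)^{-1}$. The ideal $I$ is the inverse of the maximal ideal of $(-1,0)$ and is not principal.
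It contains $1$ and $h=x_2/(1+x_1)$, and $2f_1=1+h^2$. Multiplying by $g^2$ gives
$$2f=\big((1+x_1)y-x_2\big)^2+\big(x_2y-(1-x_1)\big)^2.$$
\end{example}

\section{The cylinder over an arbitrary algebraic set}\label{S4}

\begin{theorem}\label{class}
Let $X\subseteq\RR^n$ be a nonempty real algebraic set. The following are equivalent:
\begin{enumerate}
\item\label{c1} psd = sos holds on $X\times\RR$.
\item\label{c2} $\RR[X]$ is a finite product of copies of $\RR$ and of rings $\RR[C]$, where each $C$ is a
nonsingular curve with a nonreal point at infinity.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{c2} requires the complex Zariski closure of $X$ to be nonsingular everywhere. To exclude
singular points we use a polynomial $g$ which is defined only on the normalization and has many real zeros.
Each summand in a representation of $g^2f_1$ must be divisible by $g$ and must also be defined on $X$. We choose
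$g$ and $f_1$ so that these two requirements conflict.
\end{remark}

Let $\widetilde C$ be a finite disjoint union of nonsingular curves, and $\widetilde A$ the product of their
coordinate rings.

\begin{lemma}\label{divide}
Let $g\in\widetilde A[y]$ be monic of degree $r$. Assume that each component of $\widetilde C$ has a real point
over which $g$ has $r$ distinct real roots. If $g^2f_1=\sum q_i^2$ with $f_1,q_i\in\widetilde A[y]$, then
$q_i=gh_i$ with $h_i\in\widetilde A[y]$, and $f_1=\sum h_i^2$.
\end{lemma}

\begin{proof}
Each $q_i$ vanishes at the real zeros of $g$. Its remainder modulo $g$ has degree less than $r$, and it has $r$
distinct roots over every point of some arc in each component. So the remainder is zero. Since $g$ is monic, we
may cancel $g^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
The implication $\eqref{c2}\Rightarrow\eqref{c1}$ follows from Corollary \ref{conj} and psd = sos on $\RR$.

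Assume \eqref{c1}. Then $\dim X\leq1$ by \cite{Sch00}. We recall the argument. Otherwise there are
$x_1,x_2\in\RR[X]$ which belong to a system of local parameters at a regular real point. The homogeneous Motzkin
form in $x_1,x_2,y$ is nonnegative, and comparing terms of lowest order shows that it is not a sum of squares.

Zero-dimensional components of $X$ split off from $\RR[X]$ as factors $\RR$. We may therefore assume that
$A:=\RR[X]$ has pure dimension one. Its normalization $\widetilde A$ is the coordinate ring of a finite disjoint
union $\widetilde C$ of nonsingular curves. By Corollary \ref{conj}, it remains to prove that $A=\widetilde A$.

Suppose not. Let $\fc:=\{a\in\widetilde A\colon a\widetilde A\subseteq A\}$ be the conductor. Then
$\fc=\prod_{P\in Y}\fm_P^{n_P}$, where $Y\subset\widetilde C$ is finite and nonempty and $n_P\geq1$. Every point of
$X$ at which $\fc$ does not vanish is the image of a real point of $\widetilde C$. We distinguish two cases.

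\medskip\noindent\textbf{Case 1:} Some $P\in Y$ is nonreal or has $n_P\geq2$.

We first construct $f_1\in\fc\setminus\fc^2$ which is nonnegative on $\widetilde C(\RR)$. Choose
$u\in\prod_{Q\in Y\setminus\{P\}}\fm_Q^{n_Q}$ with $u(P)\neq0$, and a local parameter $t\in\widetilde A$ at $P$.
If $P$ is real, put $f_1:=u^2t^{2\lceil n_P/2\rceil}$. If $P$ is nonreal, choose $a\in\widetilde A$ with
$a(P)=\sqrt{-1}$. Replacing $a$ by $a+t$ if necessary, we have $v_P(1+a^2)=1$, and we put
$f_1:=u^2(1+a^2)^{n_P}$. In both cases $n_P\leq v_P(f_1)<2n_P$, as required.

Let $e_0,\ldots,e_{r-1}$ generate $\widetilde A$ as an $A$--module, and let $g_0\in\RR[y]$ be monic of degree $r$
with distinct real roots. For small $\delta>0$ the polynomial
$$g:=g_0+\delta\sum_{j=0}^{r-1}e_jy^j$$
satisfies the hypothesis of Lemma \ref{divide}. The polynomial $f:=g^2f_1$ lies in $\fc[y]\subseteq A[y]$. It is
nonnegative on $X\times\RR$, since it is zero over the points where $\fc$ vanishes. By \eqref{c1} and Lemma
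\ref{divide}, $f_1=\sum h_i^2$ with $gh_i\in A[y]$. By \eqref{nocancel}, $h_i\in\widetilde A$. The coefficients of
$gh_i$ now show that $h_i\in A$ and $e_jh_i\in A$ for all $j$. Hence $h_i\in\fc$ and $f_1\in\fc^2$, a contradiction.

\medskip\noindent\textbf{Case 2:} Every $P\in Y$ is real and has $n_P=1$.

Now $A/\fc$ is a proper unital subalgebra of $\widetilde A/\fc=\RR^Y$. So there are distinct $P,Q\in Y$ with
$a(P)=a(Q)$ for all $a\in A$. Let $t\in\fc$ be a local parameter at $P$. Choose $\alpha\in\widetilde A$ which equals
$1$ at $P$, equals $0$ on $Y\setminus\{P\}$, and equals $2$ at some real point of each component of $\widetilde C$. Put
$$g:=y^2+2-\alpha^2,\qquad f_1:=(y^2+1+\alpha^2)^2+t+t^2.$$
Then $g$ satisfies the hypothesis of Lemma \ref{divide}, and $f_1\geq3/4$ on $\widetilde C(\RR)\times\RR$. Over every
point of $Y$, the polynomial $f:=g^2f_1$ equals $(y^2+1)^2(y^2+2)^2$. Hence $f\in\RR[y]+\fc[y]\subseteq A[y]$, and $f$
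is nonnegative on $X\times\RR$.

By \eqref{c1} and Lemma \ref{divide}, $f_1=\sum h_i^2$ with $gh_i\in A[y]$. Evaluating $gh_i$ at $P$ and $Q$ gives
$$(y^2+1)\,h_i(P,y)=(y^2+2)\,h_i(Q,y).$$
So $y^2+2$ divides every $h_i(P,y)$. Expand $f_1=\sum h_i^2$ at $P$ in powers of $t$. On the right, the coefficient of
$t$ is divisible by $y^2+2$. On the left, it is $\gamma(y^2+2)+1$ for some $\gamma\in\RR$. This is a contradiction.
\end{proof}

\begin{example}
For every $d\geq2$ the Fermat curve $x_1^d+x_2^d=1$ is nonsingular and has a nonreal point at infinity. So psd = sos
holds on its cylinder, also for odd $d$, when the curve is unbounded. The figure eight $x_2^2=x_1^2(1-x_1^2)$ is
compact, and its only singular point is a node with real branches. By \cite{Sch03}, psd = sos holds on it. By Theorem
\ref{class}, it fails on its cylinder.
\end{example}

\section{Matrix polynomials on the cylinder}\label{S5}

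Let $C$ be a nonsingular curve and $K\subseteq C(\RR)$ an infinite closed semialgebraic set. We ask when a matrix
$F\in S_m(\RR[C][y]_{2e})$ has a representation
\begin{equation}\label{matrep}
F=\sum_ip_ih_ih_i^T,\qquad p_i\in\Pos(K),\quad h_i\in\RR[C][y]^m.
\end{equation}

\begin{theorem}\label{matrix}
Assume the notation above.
\begin{enumerate}
\item\label{x1} Let $K$ be virtually compact and let $F$ be psd on $K\times\RR$. If $F(P,\cdot)$ is strictly positive
for all but finitely many $P\in K$, then $F$ has a representation \eqref{matrep}.
\item\label{x2} For every $K$ there is $F\in S_2(\RR[C][y]_4)$ which is positive definite at every point of
$C(\RR)\times\RR$ and has no representation \eqref{matrep}.
\end{enumerate}
\end{theorem}

\begin{proof}
For \eqref{x1}, let $C'=C\cup\overline K$ as in the proof of Theorem \ref{main}. Choose a fractional ideal $I$ of
$\RR[C']$ with $v_P(I)=0$ for $P\in C$, and with $v_P(I)$ so negative for $P\in C'\setminus C$ that
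$F\in S_m(I^2[y]_{2e})$. By continuity $F$ is admissible on $\overline K$. Since $I\subseteq\RR[C]$, Proposition
\ref{glue} gives \eqref{matrep}.

For \eqref{x2}, choose $x\in\RR[C]$ with value $\sqrt{-1}$ at some nonreal point of $C$. Then $q:=1+x^2$ is not a unit
of $\RR[C]$, and $q\geq1$ on $C(\RR)$. Put
\begin{equation}\label{counter}
F:=\begin{pmatrix}y^4+2y^2+2&qy^2+1\\ qy^2+1&q^2\end{pmatrix}.
\end{equation}
We have $\det F=2q(q-1)y^2+2q^2-1\geq1$, so $F$ is positive definite on $C(\RR)\times\RR$.

Suppose that \eqref{matrep} holds with $p_i\neq0$ and $h_i=(a_i,b_i)^T$. Since $\sum p_ib_i^2=q^2$, we get
$b_i\in\RR[C]$ from \eqref{nocancel}. Evaluating the quadratic form $F$ at the vector $(q,-y^2)^T$ gives
$$\sum_ip_i(qa_i-y^2b_i)^2=2q(q-1)y^2+2q^2.$$
By \eqref{nocancel} again, $\deg(qa_i-y^2b_i)\leq1$. Comparing coefficients of $y^2$ shows that $q$ divides each $b_i$.
Hence $q$ divides $\sum p_ia_ib_i=qy^2+1$. So $q$ is a unit, a contradiction.
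\end{proof}

\begin{example}\label{ex-strip}
Let $C(\RR)=\RR$, $K=[0,1]$ and $q=1+x^2$. The matrix \eqref{counter} is positive definite on $\RR^2$, but it is not of
the form $\Sigma_0+x(1-x)\Sigma_1$ with $\Sigma_0,\Sigma_1$ sums of matrices $hh^T$. So the strip theorem does not
extend to matrices. On the other hand,
$$q^2F=\begin{pmatrix}qy^2+1\\q^2\end{pmatrix}\begin{pmatrix}qy^2+1\\q^2\end{pmatrix}^T
+\big(2(1+x^2)x^2y^2+1+4x^2+2x^4\big)\begin{pmatrix}1&0\\0&0\end{pmatrix}$$
is a sum of matrices $hh^T$. Thus the only obstruction lies on the two nonreal lines $x=\pm\sqrt{-1}$. For $m=1$,
Gauss's lemma rules out such an obstruction through \eqref{gauss}.
\end{example}

\begin{thebibliography}{Schm03}

\bibitem[BBS24]{BBS24} L. Baldi, G. Blekherman, R. Sinn,
\emph{Nonnegative polynomials and moment problems on algebraic curves}, arXiv:2407.06017.

\bibitem[BCR98]{BCR98} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

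\bibitem[BSS12]{BSS12} S. Burgdorf, C. Scheiderer, M. Schweighofer,
\emph{Pure states, nonnegative polynomials and sums of squares}, Comment. Math. Helv. 87 (2012).

\bibitem[Cas64]{Cas64} J. W. S. Cassels,
\emph{On the representation of rational functions as sums of squares}, Acta Arith. 9 (1964).

\bibitem[CF91]{CF91} R. Curto, L. Fialkow,
\emph{Recursiveness, positivity, and truncated moment problems}, Houston J. Math. 17 (1991).

\bibitem[FRS06]{FRS06} J. F. Fernando, J. M. Ruiz, C. Scheiderer,
\emph{Sums of squares of linear forms}, Math. Res. Lett. 13 (2006).

\bibitem[Jak70]{Jak70} V. A. Jakubovi\v c,
\emph{Factorization of symmetric matrix polynomials}, Dokl. Akad. Nauk SSSR 194 (1970).

\bibitem[KM02]{KM02} S. Kuhlmann, M. Marshall,
\emph{Positivity, sums of squares and the multi-dimensional moment problem}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem[KZ25]{KZ25} M. Kummer, A. Zalar,
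\emph{Non-negative polynomials on generalized elliptic curves}, arXiv:2508.13850.

\bibitem[Mar10]{Mar10} M. Marshall, \emph{Polynomials non-negative on a strip}, Proc. Amer. Math. Soc. 138 (2010).

\bibitem[NP12]{NP12} H. Nguyen, V. Powers,
\emph{Polynomials non-negative on strips and half-strips}, J. Pure Appl. Algebra 216 (2012).

\bibitem[Pla10]{Pla10} D. Plaumann, \emph{Sums of squares on reducible real curves}, Math. Z. 265 (2010).

\bibitem[Pow04]{Pow04} V. Powers,
\emph{Positive polynomials and the moment problem for cylinders with compact cross-section},
J. Pure Appl. Algebra 188 (2004).

\bibitem[Rez05]{Rez05} B. Reznick,
\emph{On the absence of uniform denominators in Hilbert's 17th problem}, Proc. Amer. Math. Soc. 133 (2005).

\bibitem[Sch00]{Sch00} C. Scheiderer,
\emph{Sums of squares of regular functions on real algebraic varieties}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[Sch03]{Sch03} C. Scheiderer, \emph{Sums of squares on real algebraic curves}, Math. Z. 245 (2003).

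\bibitem[Sch05]{Sch05} C. Scheiderer,
\emph{Non-existence of degree bounds for weighted sums of squares representations}, J. Complexity 21 (2005).

\bibitem[Sch06]{Sch06} C. Scheiderer,
\emph{Sums of squares on real algebraic surfaces}, Manuscripta Math. 119 (2006).

\bibitem[SW17]{SW17} C. Scheiderer, S. Wenzel, \emph{Polynomials nonnegative on the cylinder},
in: Ordered Algebraic Structures and Related Topics, Contemp. Math. 697, Amer. Math. Soc., 2017.

\bibitem[Schm03]{Schm03} K. Schm\"udgen,
\emph{On the moment problem of closed semi-algebraic sets}, J. Reine Angew. Math. 558 (2003).

\bibitem[Zal22]{Zal22} A. Zalar,
\emph{The truncated moment problem on the union of parallel lines}, Linear Algebra Appl. 649 (2022).

\end{thebibliography}

\end{document}
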